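\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}

\begin{document}

\title[Swan conductors of tensor operations]
{Swan conductors of tensor operations via reflection of the ramification filtration}
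\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a local field with finite residue field of characteristic $p$, and let $\rho$ be a homomorphism of depth $s$ from its wild inertia group to a connected complex reductive group $G$ with maximal torus $T$. We prove that if $p$ is not a torsion prime for $G$, then
$\Sw(R\circ\rho)\leqslant s(\dim R-\dim R^T)$
for every algebraic representation $R$ of $G$. The constant is optimal, and the inequality has counterexamples at every torsion prime. For $G=\GL_n$ and any $p$ we obtain a sharper bound in terms of all slopes of $\rho$. This answers, for upper bounds and for every tensor operation $R$, the question of Henniart and Oi on the relation between $\Sw(R\circ\rho)$ and $\Sw(\rho)$. The proof rests on a reflection property of the ramification filtration, which holds in every irreducible representation of the wild inertia group.
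\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a complete discrete valuation field, of any characteristic, with finite residue field of characteristic $p$. Let $\cG_K$ be its absolute Galois group, $\cP_K$ the wild inertia subgroup, and $\{\cG_K^{(v)}\}_{v>0}$ the filtration of $\cP_K$ by ramification subgroups in the upper numbering. The Swan conductor of a complex representation $V$ of $\cP_K$ or $\cG_K$ is
$$\Sw(V)=\int_0^\infty\bigl(\dim V-\dim V^{\cG_K^{(v)}}\bigr)\,dv\,.$$

Let $G$ be a connected reductive group over $\C$ with a maximal torus $T$. Consider a homomorphism $\rho:\cP_K\to G$ with open kernel, for example the restriction of a Langlands parameter of a tamely ramified group. Its depth $s(\rho)$ is the least $s\geqslant0$ such that $\rho(\cG_K^{(v)})=1$ for all $v>s$. For every algebraic representation $R$ of $G$ we have trivially $\Sw(R\circ\rho)\leqslant s(\rho)\dim R$. If the image of $\rho$ lies in a torus, the zero weight space contributes nothing, and
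\begin{equation}\tag{$*$}
\Sw(R\circ\rho)\leqslant s(\rho)\,(\dim R-\dim R^T)\,.
\end{equation}
This is always the case when $p$ does not divide the order of the Weyl group. For small $p$, however, the groups $\rho(\cG_K^{(v)})$ need not lie in a torus, and they can have no invariants in $R$ over most of the interval $0<v\leqslant s(\rho)$.

Henniart and Oi \cite{HO} raised the problem of estimating $\Sw(R\circ\rho)$ in terms of $\Sw(\rho)$ for an arbitrary tensor operation $R$ on $\GL_n$. The earlier results that we know of include:
\medskip

a) the formula of Bushnell, Henniart and Kutzko \cite{BHK} for the conductor of a tensor product, which covers the adjoint representation of $\GL_n$;
\medskip

b) upper and lower bounds for tensor products \cite{BH1}, and a lower bound of K{\i}l{\i}\c{c} for $\rho\otimes(R\circ\rho)$, cf.\ \cite[Introduction]{HO};
\medskip

c) formulas and bounds for the symmetric and exterior squares, due to Anandavardhanan--Mondal and Henniart--Oi, cf.\ \cite{HO}.
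\medskip

It is also known that $(*)$ can fail. A parameter for $K=\Q_2$ and $G=\mathrm{PGL}_2$, pointed out by Reeder, has depth $1/3$ and adjoint Swan conductor $1$, cf.\ \cite[Example 3.5]{ABPS}.

In this paper we determine exactly when $(*)$ holds.
\medskip

\noindent{\bf Theorem A.} {\it Given $G$ and $p$, inequality $(*)$ holds for all $K$ of residue characteristic $p$, all $\rho$ and all $R$ if and only if $p$ is not a torsion prime for $G$. For no $R$ can the constant $\dim R-\dim R^T$ be decreased.}
\medskip

The groups $\GL_n$, $\SL_n$ and $\Sp_n$ have no torsion primes, so for them $(*)$ holds in every residue characteristic. For $\GL_n$ one can also take into account all the slopes of $\rho$.
\medskip

\noindent{\bf Theorem B.} {\it Suppose $\rho:\cP_K\to\GL_n$ has the slopes $s_1,\dots,s_n$. Let $m_\mu$ be the multiplicity of the weight $\mu\in\Z^n$ in $R$. Then
$$\Sw(R\circ\rho)\leqslant\sum_{\mu\ne0}m_\mu\max\{s_i\mid\mu_i\ne0\}\,.$$}

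In other words, no representation does worse than a generic sum of characters with the same slopes. This gives the best constant $c$ in the inequality $\Sw(R\circ\rho)\leqslant c\Sw(\rho)$ for every $R$, both for arbitrary and for irreducible $\rho$, cf.\ Cor.\,\ref{C3.7}. We treat only upper bounds, and leave aside the part of the problem in \cite{HO} which concerns lower bounds.

The proof consists of the following steps.
\medskip

a) We consider towers $M/K$ of cyclic extensions of degree $p$ with non-decreasing breaks. We show that a character of $\cG_M$ agrees with all its conjugates on an explicit range of ramification subgroups. When the induced representation has conductor prime to $p$, this follows from \cite{BHK}. The assertion is multiplicative in the character, and this allows us to remove the restriction on the conductor.
\medskip

b) We induce an arbitrary irreducible representation $V$ from such a tower, compatibly with all ramification subgroups at once.
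\medskip

c) Let $s$ be the slope of $V$ and $d(v)$ the dimension of the irreducible constituents of $V|_{\cG_K^{(v)}}$. If $d(v)>1$, we deduce that the ramification subgroups beyond the reflected point
$$v^*=s-\int_0^v\frac{dx}{d(x)}$$
act by scalars on each of these constituents.
\medskip

d) We show that the invariants of $R$ gained near $v^*$ make up for those lost near $v$. The factor $1/d(v)$ in the reflection is matched by the Coxeter number $d(v)$ of the groups $\GL_{d(v)}$ and $\Sp_{d(v)}$.
\medskip

For representations of Carayol type, Bushnell and Henniart \cite{BH2} proved that the Herbrand function is symmetric; see \cite{JM} for the depth of their adjoint representations. Step c) can be viewed as a one-sided form of this symmetry which holds for all representations. The conductor computation in step a) is of the kind used in \cite[Sect.\,3]{BH2}. The inequality $m\geqslant2c_a$ in Sect.\,\ref{S2.4} appears for Heisenberg representations in \cite[Sect.\,3.3]{BH3}. Step b) uses the finite group version of Vergne's polarizations \cite{Ve}.

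\medskip
{\bf Notation.} All representations are complex and finite-dimensional. Those of Galois groups have open kernel, and those of reductive groups are algebraic. We write $\Ind_{M/K}$ for induction from $\cG_M$ to $\cG_K$. The groups $\Sp_n$ and $\GSp_n$ act on a space of dimension $n$. For a reductive group $G$, we denote by $Z(G)$, $G_{\der}$ and $G_{\ad}$ its centre, derived group and adjoint group.

\section{Preliminaries}\label{S1}

\subsection{Ramification subgroups and slopes}\label{S1.1}

We use the following standard facts, cf.\ \cite{Se}.

Let $M/K$ be a finite separable extension, with Herbrand functions $\varphi_{M/K}$ and $\psi_{M/K}=\varphi_{M/K}^{-1}$. These functions are transitive in towers, and
\begin{equation}\label{E1.1}
\cG_K^{(v)}\cap\cG_M=\cG_M^{(\psi_{M/K}(v))}\,.
\end{equation}

Suppose $M/K$ is cyclic and totally ramified of degree $p$. It has a single break, which is an integer $c\geqslant1$. We have $\psi_{M/K}(x)=x$ for $x\leqslant c$, and $\psi_{M/K}(x)=c+p(x-c)$ for $x\geqslant c$. For any representation $W$ of $\cG_M$,
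\begin{equation}\label{E1.2}
\Sw(\Ind_{M/K}W)=\Sw(W)+(p-1)\,c\,\dim W\,.
\end{equation}
If $\tau\in\Gal(M/K)$ and $x$ lies in the unit group $U_M^i$, $i\geqslant1$, then $\tau(x)/x\in U_M^{i+c}$.

Let $V$ be an irreducible representation of $\cG_K$ or $\cP_K$, of depth $s$. Then $V$ has no $\cG_K^{(v)}$-invariants for $0<v\leqslant s$, so $\Sw(V)=s\dim V$. We say that $V$ has the slope $s$ with multiplicity $\dim V$. The slopes of an arbitrary representation are those of its irreducible constituents. The Swan conductor of a representation of $\cG_K$ is an integer.

By class field theory, a character $\chi$ of $\cG_M$ corresponds to a character of $M^*$. For an integer $i\geqslant 1$, it is trivial on $\cG_M^{(i)}$ if and only if it is trivial on $U_M^i$. Every positive integer is the Swan conductor of some character.

\subsection{Tame base change}\label{S1.2}

If $K'/K$ is a finite tame extension with ramification index $e$, then $\cP_{K'}=\cP_K$ and $\cG_{K'}^{(ev)}=\cG_K^{(v)}$ for $v>0$. Thus the passage to $K'$ multiplies all slopes and Swan conductors by $e$.

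A finite Galois extension of the maximal tame extension of $K$ descends, with the same Galois group, to some finite tame extension $K'$. Hence any continuous epimorphism of $\cP_K$ onto a finite group $\Gamma$ extends to $\cG_{K'}$ for a suitable $K'$. Then $\Gamma$ is the Galois group of a totally ramified $p$-extension of $K'$.

\subsection{The conductor formula}\label{S1.3}

We need the following case of \cite[Theorem 6.5]{BHK}, transported to Galois representations by the local Langlands correspondence, cf.\ also \cite[3.5]{BH2}. It is the only consequence of this correspondence that we use.

\begin{Prop}\label{P1.1}
Let $V$ be an irreducible representation of $\cG_K$ of dimension $n$. If $\gcd(\Sw(V),n)=1$, then $\Sw(V\otimes V^\vee)=(n-1)\Sw(V)$.
\end{Prop}

\subsection{Torsion primes}\label{S1.4}

A prime $p$ is a torsion prime for $G$ if one of the following conditions holds:
\medskip

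--- $p$ divides the order of $\pi_1(G_{\der})$;

--- $p=2$ and $G$ has a simple factor which is not of type $A$ or $C$;

--- $p=3$ and $G$ has a factor of type $F_4$, $E_6$, $E_7$ or $E_8$;

--- $p=5$ and $G$ has a factor of type $E_8$.
\medskip

Here $B_2=C_2$ and $D_3=A_3$. We use two classical results. First, every finite $p$-subgroup of $G$ normalizes a maximal torus \cite{BS}. Second, if $p$ is a torsion prime, then $G$ has an elementary abelian $p$-subgroup which lies in no torus \cite{Bo,St}.

\section{Reflection of the ramification filtration}\label{S2}

\subsection{Increasing towers}\label{S2.1}

\begin{definition}
An {\it increasing tower} of length $a\geqslant1$ is a sequence of fields
$$K=K_0\subset K_1\subset\dots\subset K_a=M$$
such that each $K_j/K_{j-1}$ is cyclic and totally ramified of degree $p$, and their breaks satisfy $c_1\leqslant\dots\leqslant c_a$. The extension $M/K$ need not be Galois.
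\end{definition}

\begin{Lem}\label{L2.1}
Consider an increasing tower, and let $0\leqslant j\leqslant a$.
\medskip

{\rm a)} The function $\varphi_{M/K_j}$ has the derivative $1/[M:K_j]$ on $(c_a,\infty)$. For $u>c_a$ we have $\cG_M^{(u)}=\cG_{K_j}^{(\varphi_{M/K_j}(u))}$. In particular, this group is normal in $\cG_K$.
\medskip

{\rm b)} Let $\chi$ be a character of $\cG_M$ with $\Sw(\chi)=m>c_a$, and let $V_j=\Ind_{M/K_j}\chi$. Then all slopes of $V_j$ equal $\varphi_{M/K_j}(m)$. If $j<a$, then $\Sw(V_j)\equiv m-c_a\pmod p$.
\end{Lem}

\begin{proof}
a) If $u>c_a$, then $x=\varphi_{M/K_{a-1}}(u)=c_a+(u-c_a)/p$ is again greater than $c_a$. So $\cG_{K_{a-1}}^{(x)}\subset\cG_M$, and by \eqref{E1.1} this group is $\cG_M^{(u)}$. Since $x$ exceeds all the remaining breaks, we can repeat the argument down the tower.

b) For $u>c_a$, the restriction of $V_j$ to the normal subgroup $\cG_M^{(u)}$ is a sum of conjugates of $\chi$. They are all non-trivial if $u\leqslant m$ and all trivial if $u>m$. This gives the slopes. By \eqref{E1.2},
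$$\Sw(V_j)=m+(p-1)\sum_{j<i\leqslant a}p^{a-i}c_i\,,$$
which gives the congruence.
\end{proof}

\subsection{Conjugates of a character}\label{S2.2}

\begin{Prop}\label{P2.2}
Consider an increasing tower and an integer $m\geqslant2c_a$. Let $\chi$ be a character of $\cG_M$ with $\Sw(\chi)\leqslant m$. Then for every $u>m-c_1$, the restriction of $\chi$ to $\cG_M^{(u)}$ is invariant under conjugation by $\cG_K$.
\end{Prop}

\begin{proof}
Since $m-c_1\geqslant c_a$, the group $\cG_M^{(u)}$ is normal in $\cG_K$. We use induction on $a$, and for each $a$ we treat three cases in turn.
\medskip

--- {\it Suppose $\Sw(\chi)=m$ and $m\not\equiv c_a\pmod p$.}
\medskip

Set $V=\Ind_{M/K}\chi$, $W=\Ind_{M/K_1}\chi$, $d=\dim W=p^{a-1}$, $S=\Sw(W)$ and $c=c_1$. By Lemma \ref{L2.1}, $V$ has a single slope, whose denominator is exactly $\dim V$. Every subrepresentation of $V$ has integral Swan conductor, so $V$ is irreducible. The same holds for $W$. By Prop.\,\ref{P1.1} and \eqref{E1.2},
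$$\Sw(W\otimes W^\vee)=(d-1)S\,,\qquad
\Sw(V\otimes V^\vee)=(pd-1)\bigl(S+(p-1)cd\bigr)\,.$$

Let $\sigma$ run over representatives of $\cG_K/\cG_{K_1}$, including $\sigma=1$. Then
$$V\otimes V^\vee\simeq\Ind_{K_1/K}\Bigl(\bigoplus_\sigma W\otimes(W^\sigma)^\vee\Bigr)\,.$$
Applying \eqref{E1.2} once more, we obtain
\begin{align*}
\sum_{\sigma\ne1}\Sw\bigl(W\otimes(W^\sigma)^\vee\bigr)
&=\Sw(V\otimes V^\vee)-(d-1)S-(p-1)c\,pd^2\\
&=(p-1)\,d\,(S-c)\,.
\end{align*}
So for some $\sigma\ne1$, the representation $W\otimes(W^\sigma)^\vee$ of dimension $d^2$ has Swan conductor at most $d(S-c)$. Therefore, one of its slopes is at most
$$S/d-c/d=\varphi_{M/K_1}(m-c)\,.$$
By Lemma \ref{L2.1}a), for $u>m-c$ there is a non-zero $\cG_M^{(u)}$-homomorphism $W^\sigma\to W$.

The restriction of $\chi$ to $\cG_M^{(u)}$ is $\cG_{K_1}$-invariant. This is obvious if $a=1$. If $a>1$ it follows from the inductive assumption, because $u>m-c_1\geqslant m-c_2$. Thus $\cG_M^{(u)}$ acts on $W$ through the scalar $\chi$, and on $W^\sigma$ through the scalar $\chi^\sigma$. Hence these two characters of $\cG_M^{(u)}$ coincide. It remains to note that $\sigma$ and $\cG_{K_1}$ generate $\cG_K$.
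\medskip

--- {\it Suppose $\Sw(\chi)<m$ and $m\not\equiv c_a\pmod p$.}
\medskip

Choose a character $\eta$ of $\cG_M$ with $\Sw(\eta)=m$. The first case applies to $\eta$ and to $\chi\eta$, and $\chi$ is their quotient.
\medskip

--- {\it Suppose $m\equiv c_a\pmod p$.}
\medskip

Let $K'/K$ be totally ramified of degree $e$ prime to $p$. The fields $K_jK'$ form an increasing tower of length $a$ with the breaks $ec_j$. The restriction of $\chi$ to $\cG_{MK'}$ has Swan conductor less than $m'=em+1$. We have $m'\geqslant2ec_a$ and $m'\not\equiv ec_a\pmod p$. By the second case, the restriction of $\chi$ to $\cG_M^{(u)}=\cG_{MK'}^{(eu)}$ is $\cG_{K'}$-invariant whenever $u>m-c_1+1/e$.

This restriction is also $\cG_M$-invariant. The subgroups $\cG_{K'}$ and $\cG_M$ have coprime indices, so they generate $\cG_K$. Since $e$ can be arbitrarily large, the proposition is proved.
\end{proof}

\subsection{Induction compatible with a filtration}\label{S2.3}

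\begin{Lem}\label{L2.3}
Let $\Gamma$ be a finite $p$-group, $\mathcal N$ a chain of its normal subgroups, and $V$ an irreducible representation of $\Gamma$. Then there are a subgroup $H$ and a character $\chi$ of $H$ such that $V\simeq\Ind_H^\Gamma\chi$, and $\Ind_{H\cap N}^N\chi$ is irreducible for every $N\in\mathcal N$.
\end{Lem}

\begin{proof}
Use induction on $\dim V$. If $\dim V=1$, take $H=\Gamma$.

Otherwise, refine $\mathcal N$ to a chain $1=N_0\subset\dots\subset N_r=\Gamma$ of normal subgroups with factors of order $p$. Let $N_i$ be the first of them which does not act on $V$ by scalars. Its image is generated by scalars and one further element, so it is abelian. Let $\lambda$ be a character of $N_i$ occurring in $V$. Let $V_1\ne V$ be its eigenspace, and $\Gamma_1\supset N_i$ its stabilizer in $\Gamma$. By Clifford theory, $V_1$ is an irreducible representation of $\Gamma_1$, and $V\simeq\Ind_{\Gamma_1}^\Gamma V_1$.

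Apply the inductive assumption to $V_1$ and the chain $\{\Gamma_1\cap N_j\}$. We claim that the resulting pair $(H,\chi)$ works for $V$. If $j\leqslant i$, then $N_j\subset\Gamma_1$ and there is nothing to check. If $j>i$, then $\Ind_{H\cap N_j}^{\Gamma_1\cap N_j}\chi$ is irreducible and occurs in $V_1$, so it lies over $\lambda$. The group $\Gamma_1\cap N_j$ is the stabilizer of $\lambda$ in $N_j$. By Clifford theory again, the induction to $N_j$ is irreducible.
\end{proof}

\subsection{The reflection theorem}\label{S2.4}

Let $V$ be an irreducible representation of $\cP_K$ of dimension $n>1$ and slope $s$. For $v>0$, the irreducible constituents of $V|_{\cG_K^{(v)}}$ are conjugate under $\cP_K$. Denote by $d(v)$ their common dimension. Let $b$ be the largest $v$ such that $d(v)>1$. For $0\leqslant v\leqslant b$, set
$$v^*=s-\int_0^v\frac{dx}{d(x)}\,.$$

\begin{Thm}\label{T2.4}
We have $b^*\geqslant b$. If $0<v\leqslant b$ and $w>v^*$, then $\cG_K^{(w)}$ acts by scalars on every irreducible constituent of $V|_{\cG_K^{(v)}}$.
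\end{Thm}

\begin{proof}
The statement is invariant under tame base change. By Sect.\,\ref{S1.2} we can assume that $V$ is a representation of the Galois group $\Gamma$ of a totally ramified $p$-extension of $K$. Let $\Gamma^{(v)}$ be the image of $\cG_K^{(v)}$.

Choose $(H,\chi)$ by Lemma \ref{L2.3} for the chain $\{\Gamma^{(v)}\}$. Then
$$U_v=\Ind_{H\cap\Gamma^{(v)}}^{\Gamma^{(v)}}\chi$$
is an irreducible constituent of $V|_{\Gamma^{(v)}}$, and $d(v)=(H\Gamma^{(v)}:H)$.
\medskip

--- {\it Construction of an increasing tower.}
\medskip

Refine the chain of subgroups $H\Gamma^{(v)}$ to a chain
$$\Gamma=H_0\supset H_1\supset\dots\supset H_a=H$$
in which each group is normal of index $p$ in the preceding one. Let $K_j$ be the fixed field of $H_j$, let $c_j$ be the break of $K_j/K_{j-1}$, and set $M=K_a$ and $\psi=\psi_{M/K}$.

Let $v_j$ be the largest $v$ such that $H_{j-1}\subset H\Gamma^{(v)}$, and set $v_0=0$. Then $v_1\leqslant\dots\leqslant v_a=b$, and $H\Gamma^{(v)}=H_{j-1}$ for $v_{j-1}<v\leqslant v_j$.

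If $v\leqslant v_j$, then $H_{j-1}=H(\Gamma^{(v)}\cap H_{j-1})$, so $\Gamma^{(v)}\cap H_{j-1}$ maps onto $H_{j-1}/H_j$. If $v>v_j$, then $\Gamma^{(v)}\subset H_j$. By \eqref{E1.1} this means that $c_j=\psi_{K_{j-1}/K}(v_j)$.

Now write $\psi$ as the composition of the functions $\psi_{K_j/K_{j-1}}$. In the computation of $\psi(v)$, the $j$-th of them acts as the identity if $v\leqslant v_j$, and has the derivative $p$ if $v>v_j$. Therefore,
\begin{equation}\label{E2.1}
c_j=\psi(v_j)\,,\qquad\psi(v)=n\int_0^v\frac{dx}{d(x)}\,.
\end{equation}
In particular, the tower is increasing.
\medskip

--- {\it The conductor $m=\Sw(\chi)$ is at least $2c_a$.}
\medskip

Since $U_b$ is irreducible, so is the induction of $\chi$ from $H\cap\Gamma^{(b)}$ to $H_{a-1}\cap\Gamma^{(b)}$. The first of these groups is normal of index $p$ in the second. Hence there is $\tau\in H_{a-1}$ such that $\chi^\tau\ne\chi$ on $H\cap\Gamma^{(b)}$.

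By \eqref{E1.1} and \eqref{E2.1}, the group $H\cap\Gamma^{(b)}$ is the image of $\cG_M^{(c_a)}$. So there is $x\in U_M^{c_a}$ with $\chi(\tau(x)/x)\ne1$. Since $\tau(x)/x\in U_M^{2c_a}$, we obtain $m\geqslant2c_a$.
\medskip

--- {\it End of the proof.}
\medskip

By Lemma \ref{L2.1}, $s=\varphi_{M/K}(m)$, and $\varphi_{M/K}$ has the derivative $1/n$ beyond $c_a$. For $v\leqslant b$ we have $m-\psi(v)\geqslant m-c_a\geqslant c_a$. So \eqref{E2.1} gives
$$v^*=s-\psi(v)/n=\varphi_{M/K}\bigl(m-\psi(v)\bigr)\geqslant\varphi_{M/K}(c_a)=b\,.$$

Suppose $v_{j-1}<v\leqslant v_j$ and $w>v^*$. Then $u=\psi(w)$ satisfies
$$u>m-\psi(v)\geqslant m-c_j\,,$$
and $\cG_K^{(w)}=\cG_M^{(u)}$. Apply Prop.\,\ref{P2.2} to the tower $K_{j-1}\subset\dots\subset K_a$. The restriction of $\chi$ to $\cG_K^{(w)}$ is invariant under $\cG_{K_{j-1}}$, which contains $\cG_K^{(v)}$. Thus $\cG_K^{(w)}$ acts on $U_v$ by scalars. Since this group is normal, it also acts by scalars on all conjugates of $U_v$.
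\end{proof}

\section{Application to tensor operations}\label{S3}

\subsection{Statement of the main result}\label{S3.1}

Consider $\rho:\cP_K\to G$. For a representation $R$ of $G$ and $v>0$, set
$$n_R(v)=\dim R^{\rho(\cG_K^{(v)})}\,.$$
This is a non-decreasing step function.

\begin{definition}
Let $s>0$. We say that $\rho$ has the property $\mathrm B(s)$ if for every representation $R$ of $G$,
$$\frac1s\int_0^sn_R(v)\,dv\geqslant\dim R^T\,.$$
\end{definition}

Since $n_R$ is non-decreasing, $\mathrm B(s)$ implies $\mathrm B(s')$ for all $s'\geqslant s$. If the image of $\rho$ lies in a torus, then $\mathrm B(s)$ holds for all $s$. For non-trivial $\rho$, the property $\mathrm B(s(\rho))$ says precisely that $(*)$ holds for all $R$. So the positive part of Theorem A can be stated as follows.

\begin{Thm}\label{T3.1}
If $p$ is not a torsion prime for $G$, then every $\rho:\cP_K\to G$ has the property $\mathrm B(s)$ for all positive $s\geqslant s(\rho)$.
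\end{Thm}

The proof occupies Sects.\,\ref{S3.2}--\ref{S3.5}.

\subsection{The zero weight space}\label{S3.2}

\begin{Lem}\label{L3.2}
Let $L$ be a connected reductive group with maximal torus $T$. Suppose that every simple factor of $L$ has the type $A_{d-1}$ or $C_{d/2}$. Then for any representation $R$ of $L$,
$$\dim R^{Z(L)}-\dim R^T\geqslant d\,(\dim R^T-\dim R^L)\,.$$
\end{Lem}

\begin{proof}
Let $\Phi$ be the set of roots, $\Delta$ a set of simple roots, and $R_\alpha$ the weight space of $\alpha$. A vector of weight zero which is killed by all simple root operators is $L$-invariant. So $R^L$ is the kernel of a linear map $R^T\to\bigoplus_{\alpha\in\Delta}R_\alpha$, and
$$\dim R^T-\dim R^L\leqslant\sum_{\alpha\in\Delta}\dim R_\alpha\,.$$
The centre of $L$ acts trivially on $R^T$ and on all $R_\alpha$ with $\alpha\in\Phi$. Hence
$$\dim R^{Z(L)}-\dim R^T\geqslant\sum_{\alpha\in\Phi}\dim R_\alpha\,.$$

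The number $\dim R_\alpha$ is constant on each orbit of the Weyl group. Each orbit in $\Phi$ has exactly $d$ times as many elements as it has simple roots. Indeed, $A_{d-1}$ has $d(d-1)$ roots, of which $d-1$ are simple. The system $C_{d/2}$ has $d$ long roots, of which one is simple, and $d(d/2-1)$ short roots, of which $d/2-1$ are simple. So the second sum is $d$ times the first one.
\end{proof}

We apply this lemma to the following subgroups. Let $G=\GL(V)$ or $\GSp(V)$, and let $A\subset G$ be a finite subgroup. Choose a decomposition of $V$ into irreducible $A$-modules.

In the case of $\GSp(V)$, we require that $V$ be an orthogonal sum of non-degenerate blocks, where each block is either one irreducible summand or the sum of two totally isotropic ones. Such a decomposition exists. If some irreducible submodule is not totally isotropic, then it is non-degenerate and we split it off. Otherwise, we take two irreducible submodules which are not orthogonal to each other. They are then paired perfectly, and we split off their sum.

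Denote by $L(A)$ the subgroup of $G$ which preserves each of the chosen irreducible summands. It contains $A$ and a maximal torus of $G$. It is connected and reductive: for $\GSp(V)$ it is an extension of $\C^*$ by a product of groups $\GL(U)$ and $\Sp(U)$. Its adjoint group is a product of groups $\GL(U)_{\ad}$ and $\GSp(U)_{\ad}$, where the spaces $U$ are among the chosen summands. An element of $L(A)$ which acts by a scalar on every summand is central.

\subsection{The irreducible case}\label{S3.3}

\begin{Prop}\label{P3.3}
Let $G=\GL(V)$ or $\GSp(V)$. Suppose that $\rho:\cP_K\to G$ acts irreducibly on $V$ with the slope $s>0$. Then $\rho$ has the property $\mathrm B(s)$.
\end{Prop}

\begin{proof}
We can assume that $\dim V>1$ and use the notation of Sect.\,\ref{S2.4}. Fix $R$, and set
$$f(v)=n_R(v)-\dim R^T\,,\qquad L_v=L\bigl(\rho(\cG_K^{(v)})\bigr)\,.$$
The number $\dim R^T$ does not depend on the choice of the maximal torus $T$.

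If $v>b$, then $d(v)=1$ and $L_v$ is a maximal torus. So $f(v)\geqslant0$.

If $0<v\leqslant b$, then all simple factors of $L_v$ have the type $A_{d(v)-1}$ or $C_{d(v)/2}$. By Theorem \ref{T2.4}, $\rho(\cG_K^{(w)})\subset Z(L_v)$ for all $w>v^*$. For such $w$, Lemma \ref{L3.2} gives
$$f(w)\geqslant\dim R^{Z(L_v)}-\dim R^T
\geqslant d(v)\,(\dim R^T-\dim R^{L_v})\geqslant-d(v)f(v)\,.$$
Hence $f(v^*)\geqslant-d(v)f(v)$ for all but finitely many $v\in(0,b]$.

The map $v\mapsto v^*$ is a piecewise linear bijection of $[0,b]$ onto $[b^*,s]$, with the derivative $-1/d(v)$. Therefore,
$$\int_{b^*}^sf(w)\,dw=\int_0^b\frac{f(v^*)}{d(v)}\,dv\geqslant-\int_0^bf(v)\,dv\,.$$
Since $b\leqslant b^*$ and $f\geqslant0$ on $(b,b^*]$, we obtain $\int_0^sf\geqslant0$.
\end{proof}

\subsection{Products}\label{S3.4}

\begin{Lem}\label{L3.4}
Let $f_i$ and $t_i$, $1\leqslant i\leqslant k$, be non-negative non-decreasing step functions on $(0,s]$. Suppose $\int_x^s(f_i-t_i)\geqslant0$ for all $i$ and all $x\in[0,s]$. Then
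$$\int_0^sf_1\cdots f_k\geqslant\int_0^st_1\cdots t_k\,.$$
\end{Lem}

\begin{proof}
The difference of the integrands is $\sum_ih_i(f_i-t_i)$, where $h_i=t_1\cdots t_{i-1}f_{i+1}\cdots f_k$. Each $h_i$ is a non-negative non-decreasing step function. So, outside a finite set, it is a non-negative linear combination of characteristic functions of intervals $(x,s]$.
\end{proof}

To check the assumption of this lemma we use the following observation. If $g$ is non-decreasing on $(0,s']$ and $\int_0^{s'}g\geqslant0$, then $\int_x^{s'}g\geqslant0$ for all $x\in[0,s']$.

\begin{Lem}\label{L3.5}
Consider $\rho:\cP_K\to G$.
\medskip

{\rm a)} Suppose $\rho$ takes values in a connected reductive subgroup $L$ of maximal rank. If $\rho$ has the property $\mathrm B(s)$ as a homomorphism to $L$, then it has it as a homomorphism to $G$.
\medskip

{\rm b)} If $\rho$ has the property $\mathrm B(s)$, then so does its projection to $G_{\ad}$.
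\medskip

{\rm c)} Suppose $G_{\ad}=G_1\times\dots\times G_k$. If the projections of $\rho$ to all $G_i$ have the property $\mathrm B(s)$, then so does $\rho$.
\end{Lem}

\begin{proof}
Parts a) and b) follow by restriction and inflation of representations.

In c) we can assume that $R$ is irreducible and $R^T\ne0$. Then $Z(G)$ acts trivially, so $R=R_1\otimes\dots\otimes R_k$, where $R_i$ is a representation of $G_i$. Let $T_i$ be the image of $T$ in $G_i$. We have $n_R\geqslant\prod_in_{R_i}$ and $\dim R^T=\prod_i\dim R_i^{T_i}$. Apply Lemma \ref{L3.4} to $f_i=n_{R_i}$ and the constant functions $t_i=\dim R_i^{T_i}$.
\end{proof}

\begin{Cor}\label{C3.6}
Theorem \ref{T3.1} holds for $G=\GL(V)$ and $G=\GSp(V)$.
\end{Cor}

\begin{proof}
Let $L=L(\rho(\cP_K))$. Each factor of $L_{\ad}$ is the adjoint group of $\GL(U)$ or $\GSp(U)$, where $U$ is an irreducible $\cP_K$-submodule of $V$. The slope of $U$ is at most $s(\rho)$. Apply Prop.\,\ref{P3.3} to each $U$ with $\dim U>1$, and then parts b), c) and a) of Lemma \ref{L3.5}.
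\end{proof}

\subsection{Proof of Theorem \ref{T3.1}}\label{S3.5}

The torsion subgroup of $\pi_1(G)$ is $\pi_1(G_{\der})$, and its order is prime to $p$. A complement to it defines a central isogeny $\widetilde G\to G$ of degree prime to $p$, such that $\widetilde G_{\der}$ is simply connected. The $p$-group $P=\rho(\cP_K)$ lifts isomorphically to $\widetilde G$, and the lift of $\rho$ has the same depth. So we can assume that $G_{\der}$ is simply connected.

We claim that $P$ lies in a connected reductive subgroup $L$ of maximal rank, such that $L_{\der}$ is a direct product of groups $\SL(V_i)$ and $\Sp(V_i)$.

If $p=2$, take $L=G$. If $p$ is odd, choose a root subsystem in each simple factor as follows:
$$\begin{array}{c|c|c|c|c|c|c}
\text{factor}&A_r&B_r,\,C_r,\,D_r&G_2&F_4&E_6&E_7,\,E_8\\ \hline
\text{subsystem}&A_r&A_{r-1}&A_2&\emptyset&A_4&A_6
\end{array}$$
All of them are Levi subsystems, except for $A_2\subset G_2$, which consists of the long roots and corresponds to a subgroup $\SL_3$. So the corresponding subgroup $L\supset T$ has a simply connected derived group of the required form.

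The Weyl group of $L$ has index prime to $p$ in the Weyl group of $G$. For the classical types and for $G_2$, the index is a power of $2$. The Weyl groups of $F_4$, $E_6$, $E_7$ and $E_8$ have the orders
$$2^7\cdot 3^2\,,\qquad2^7\cdot3^4\cdot5\,,\qquad2^{10}\cdot3^4\cdot5\cdot7\,,\qquad2^{14}\cdot3^5\cdot5^2\cdot7\,.$$
Here $p\geqslant5$ in the first three cases, and $p\geqslant7$ in the last one.

By Sect.\,\ref{S1.4}, after a conjugation $P$ normalizes $T$. By Sylow's theorem, after a further conjugation its image in the Weyl group of $G$ lies in the Weyl group of $L$. Then $P\subset L$, which proves the claim.

Let $Z$ be the connected centre of $L$, so that $L=Z\cdot L_{\der}$. The finite group $Z\cap L_{\der}$ acts on $V_i$ through a character, and this character extends to the torus $Z$. We obtain homomorphisms from $L$ to $\GL(V_i)$ or $\GSp(V_i)$. They identify $L_{\ad}$ with the product of the adjoint groups of their targets. Their compositions with $\rho$ have depth at most $s(\rho)$. It remains to apply Cor.\,\ref{C3.6} and Lemma \ref{L3.5}.

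Theorem \ref{T3.1} is proved.

\subsection{Proof of Theorem B}\label{S3.6}

Decompose $\C^n=V_1\oplus\dots\oplus V_k$ into irreducible $\cP_K$-modules. Let $r_i$ be the slope of $V_i$, and $T_i$ a maximal torus of $\GL(V_i)$. Set $T_v=\prod_{r_i\geqslant v}T_i$.

A weight $\mu\ne0$ is non-trivial on $T_v$ if and only if $v\leqslant\max\{s_j\mid\mu_j\ne0\}$. So the right-hand side in Theorem B equals $\int_0^s(\dim R-\dim R^{T_v})\,dv$, where $s=s(\rho)$. We must prove that
$$\int_0^sn_R(v)\,dv\geqslant\int_0^s\dim R^{T_v}\,dv\,.$$

This inequality makes sense for all representations of $\prod_i\GL(V_i)$, and it is additive in $R$. So we can assume that $R=R_1\otimes\dots\otimes R_k$. Set $f_i=n_{R_i}$. Set $t_i(v)=\dim R_i^{T_i}$ for $v\leqslant r_i$, and $t_i(v)=\dim R_i$ for $v>r_i$. Then $n_R\geqslant\prod_if_i$ and $\dim R^{T_v}=\prod_it_i(v)$.

The function $f_i-t_i$ vanishes for $v>r_i$. On $(0,r_i]$ it is non-decreasing, and by Prop.\,\ref{P3.3} its integral is non-negative. So Lemma \ref{L3.4} applies, and Theorem B is proved.

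\begin{Cor}\label{C3.7}
Let $\rho$ be an $n$-dimensional representation of $\cG_K$, and $R$ a representation of $\GL_n$.
\medskip

{\rm a)} We have $\Sw(R\circ\rho)\leqslant\bigl(\sum_{\mu_1\ne0}m_\mu\bigr)\Sw(\rho)$.
\medskip

{\rm b)} If $\rho$ is irreducible, then
$$\Sw(R\circ\rho)\leqslant\frac{\dim R-\dim R^T}{n}\,\Sw(\rho)\,.$$

{\rm c)} If $\rho$ is irreducible and symplectic, then {\rm b)} holds for every representation $R$ of $\Sp_n$, with $T$ a maximal torus of $\Sp_n$.
\end{Cor}

\begin{proof}
For a), bound the maximum in Theorem B by the sum, and use the symmetry of the weights. In b) and c) we have $s(\rho)=\Sw(\rho)/n$, and Theorem \ref{T3.1} applies.
\end{proof}

\section{Sharpness of the results}\label{S4}

\subsection{The constants}\label{S4.1}

Let $p$ be any prime, and let $K/\Q_p$ be unramified of degree $n$. The logarithm and a normal integral basis give an isomorphism $U_K^2\simeq\Z_p^n$. It takes $U_K^j$ to $p^{j-2}\Z_p^n$ for $j\geqslant2$, and $\Gal(K/\Q_p)$ permutes the coordinates cyclically.

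Given integers $s_1,\dots,s_n\geqslant2$, let $\chi_j$ be a character of finite order of $K^*$ which extends the character
$$x\longmapsto\exp\bigl(2\pi\sqrt{-1}\,x_j/p^{s_j-1}\bigr)$$
of $U_K^2$. Then $\Sw(\chi_j)=s_j$. If $\mu\in\Z^n$ and $\mu_j\ne0$, then
$$\Sw(\chi_1^{\mu_1}\cdots\chi_n^{\mu_n})\geqslant s_j-\operatorname{ord}_p(\mu_j)-1\,.$$
So for $\rho=\chi_1\oplus\dots\oplus\chi_n$, the two sides in Theorem B differ by an amount which is bounded in terms of $R$ and $p$ alone. This has the following consequences.
\medskip

--- Let $s_1\to\infty$ with the other $s_j$ fixed. We see that the constant in Cor.\,\ref{C3.7}a) is optimal.
\medskip

--- Let all $s_j$ equal $s$, and let $s\to\infty$. The representation $\Ind_{K/\Q_p}\chi_1$ is irreducible, and it agrees with $\rho$ on $\cG_K^{(2)}$. So the constant in Cor.\,\ref{C3.7}b) is optimal.
\medskip

--- For an arbitrary $G$, take $n=\dim T$ and all $s_j=s$, and view $\rho$ as a homomorphism to $T\simeq(\C^*)^n$. Letting $s\to\infty$, we see that the constant in Theorem A is optimal.

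\subsection{Failure at torsion primes}\label{S4.2}

\begin{Prop}\label{P4.1}
Suppose $p$ is a torsion prime for $G$. Then there are a local field $K$ of characteristic $p$ and a homomorphism $\rho:\cG_K\to G$ with finite image, such that $(*)$ fails for the adjoint representation $\mathfrak g$.
\end{Prop}

\begin{proof}
By Sect.\,\ref{S1.4} there is a maximal elementary abelian $p$-subgroup $A\subset G$ which lies in no torus. The connected centralizer $C$ of $A$ is reductive, with the Lie algebra $\mathfrak g^A$. Let $S$ be a maximal torus of $C$. A maximal torus of $G$ is its own centralizer, so $\dim S<\dim T$.

The $p$-torsion subgroup $S[p]$ commutes with $A$. By maximality it lies in $A$, so it is central in $C$. Therefore, every root $\alpha$ of $C$ is divisible by $p$ in the character lattice of $S$. Since $\langle\alpha,\alpha^\vee\rangle=2$, there are no roots if $p$ is odd. If $p=2$, all Cartan integers are even, so non-proportional roots are orthogonal. In both cases $\mathfrak g^A=\mathfrak z\oplus\mathfrak{sl}_2^{\oplus j}$, where $\mathfrak z$ is the centre and $\dim\mathfrak z=\dim S-j$. Here $j=0$ if $p$ is odd.

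Let $K=k((t))$, where the finite field $k$ contains $\F_q$ and $q=|A|$. For $s$ prime to $p$, the equation $y^q-y=t^{-s}$ gives an epimorphism $\rho_A:\cG_K\to A$ with the single break $s$.

If $p$ is odd, take $\rho=\rho_A$. Then $n_{\mathfrak g}(v)=\dim S<\dim T$ on $(0,s]$, and $(*)$ fails.

Suppose $p=2$ and $k\supset\F_4$. The quaternion group $Q_8$ acts on the elliptic curve $y^2+y=x^3$, and at the point at infinity it has the lower breaks $1$ and $3$. So its upper breaks are $1$ and $3/2$. A tame base change of odd degree $e$ gives an epimorphism $\cG_K\to Q_8$ with the upper breaks $e$ and $3e/2$. Embed $Q_8$ diagonally into $\SL_2^{\,j}$, and map this group onto $C_{\der}$. We obtain a homomorphism $\rho_Q:\cG_K\to C$.

Let $s$ be the least odd integer greater than $3e/2$. The images of $\rho_Q$ and $\rho_A$ commute, so $\rho=\rho_Q\rho_A$ is a homomorphism of depth $s$. Since $\rho_Q$ is trivial on $\cG_K^{(s)}$, the group $\rho(\cG_K^{(v)})$ contains $A$ for all $v\leqslant s$. For $v\leqslant e$ it therefore also contains the image of $Q_8$, which has no invariants in $\mathfrak{sl}_2$. Hence
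\begin{align*}
\frac1s\int_0^sn_{\mathfrak g}(v)\,dv
&\leqslant\frac{e\,(\dim S-j)+(s-e)(\dim S+2j)}{s}\\
&=\dim S+\frac{j\,(2s-3e)}{s}\,.
\end{align*}
We have $2s-3e\leqslant4$, so for large $e$ this is less than $\dim T$. Thus $(*)$ fails.
\end{proof}

Theorem \ref{T3.1}, Sect.\,\ref{S4.1} and Prop.\,\ref{P4.1} together prove Theorem A.

\end{document}
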